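\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of a lower bound for the size of $AA+A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Roche-Newton, Ruzsa, Shen and Shkredov proved that $|AA+A|\gg |A|^{3/2+c}$ for finite sets $A$ of positive reals, where $c>0$ is an absolute constant. We give a short, self-contained proof which works for every $c<1/22$ and needs no condition on signs. Its only tools are the Cauchy--Schwarz inequality and the elementary case of the Szemer\'edi--Trotter Theorem in which the points form a grid.
\end{abstract}
\maketitle

\section{Introduction}

For finite sets $A,B,C\subset\mathbb R$, write
$$AB+C:=\{ab+c: a\in A,\ b\in B,\ c\in C\}.$$
According to the sum-product principle, a set built from $A$ by both addition and multiplication ought to be much larger than $A$. One of the most basic examples is $AA+A$. Balog \cite{balog} showed that $|AA+A|\gg|A|^{3/2}$ when $A$ consists of positive reals, and this bound also follows from the Szemer\'edi--Trotter Theorem by the method of Elekes \cite{elekes}. The exponent $3/2$ was first passed by Roche-Newton, Ruzsa, Shen and Shkredov \cite{RRSS}, whose main theorem is the following.

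\begin{theorem}[\cite{RRSS}]\label{thm:old}
There is an absolute constant $c>0$ such that all sufficiently large finite sets $A$ of positive reals satisfy
$$|AA+A|\gg|A|^{\frac32+c}.$$
\end{theorem}

Their proof gives $c=2^{-222}$. It combines the clustering method of Konyagin and Shkredov \cite{KS} with an energy decomposition theorem and an asymmetric sum-product estimate \cite{shkredov}. In the opposite direction, they also constructed sets with $|AA+A|=o(|A|^2)$. Sets with $|AA+A|\le|A|^{2-c'}$, for an absolute $c'>0$, have since been found by Roche-Newton, Schildkraut and Warren \cite{RSW}.

Theorem \ref{thm:old} has been reproved several times with better constants. Up to logarithmic factors, Roche-Newton and Warren \cite{RW} obtained $c=1/194$ and Stevens and Warren \cite{SW} obtained $c=3/170$. Both proofs play two estimates against each other. When $A$ has little multiplicative structure, they use an incidence theorem of Rudnev and Shkredov \cite{RuSh} and a bound for an energy in the affine group. Otherwise they pass to a structured subset of $A$ and apply an estimate of ``few products, many sums'' type. The largest exponent we know of is $436/277\approx1.574$, due to Zhi \cite{zhi}, who uses decomposition theorems for third energies together with an iterated popular-sum argument.

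The aim of this note is a proof of Theorem \ref{thm:old} which needs none of this machinery. We establish the following.

\begin{theorem}\label{thm:main}
Every finite set $A\subset\mathbb R$ with $|A|\ge2$ satisfies
$$|AA+A|\gg\frac{|A|^{\frac32+\frac1{22}}}{\log^{3/11}|A|}.$$
In particular, Theorem \ref{thm:old} holds for every $c<1/22$.
\end{theorem}

The exponent $17/11\approx1.545$ is larger than those in \cite{RRSS,RW,SW} and smaller than the one in \cite{zhi}. The point is the simplicity of the argument: the multiplicative structure of $A$ is never examined, and there is no division into cases according to it. The same proof applies to three different sets (Theorem \ref{thm:general}).

\subsection{Notation and preliminary results}

All sets are finite, and logarithms are to base $2$. We write $P\ll Q$, or $Q\gg P$, if $P$ is at most an absolute constant times $Q$. For $X\subset\mathbb R$ and $b,d\in\mathbb R$, put
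$$bX:=\{bx:x\in X\},\qquad X_d:=\{x\in X:x+d\in X\}.$$
Thus $|X_d|$ is the number of ways to write $d$ as a difference of two elements of $X$. The equation $bx+y=bx'+y'$ has exactly $\sum_d|X_d||Y_{bd}|$ solutions with $x,x'\in X$ and $y,y'\in Y$. Hence, for non-empty $X$ and $Y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\sum_d|X_d||Y_{bd}|\ge\frac{|X|^2|Y|^2}{|bX+Y|}.
\end{equation}

We need the Szemer\'edi--Trotter Theorem \cite{ST} only for grids. This case has a well-known elementary proof (see Solymosi and Tardos \cite{SoTa}), which we include.

\begin{lemma}\label{lem:ST}
Let $X,Y\subset\mathbb R$, and let $L$ be a set of lines, none horizontal or vertical. The number $I$ of incidences between $X\times Y$ and $L$ satisfies
$$I\ll(|X||Y||L|)^{2/3}+|L|.$$
\end{lemma}

\begin{proof}
We may assume that $X$, $Y$ and $L$ are non-empty. It suffices to show, for each positive integer $k$, that
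\begin{equation}\label{cells}
I\le2k|L|+16|X|^2|Y|^2/k^2,
\end{equation}
since we can then take $k=\lceil(|X||Y|)^{2/3}|L|^{-1/3}\rceil$. A line of $L$ contains at most $\min\{|X|,|Y|\}$ grid points, so \eqref{cells} is trivial if $k$ exceeds this minimum.

Otherwise, cut each of $X$ and $Y$ into $k$ blocks of consecutive elements, as equally as possible. This cuts the grid into $k^2$ cells, each with at most $4|X||Y|/k^2$ points. Both coordinates are monotone along a line, so as we run through its grid points in order, the cell changes at most $2k-2$ times. A line with $m$ grid points therefore contains at least $m-2k$ pairs of distinct points sharing a cell. No such pair lies on two lines, and there are at most $k^2(4|X||Y|/k^2)^2$ of them. Summing over $L$ gives \eqref{cells}.
\end{proof}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Let $n=|A|$ and $S=AA+A$. Suppose that $|S|$ is about $n^{3/2}$, and ignore logarithms. All the sets $bA+A$ with $b\in A$ lie in $S$, and this forces $A$ to have many popular differences. More precisely, there is a set $D$ of differences, each occurring about $\Delta$ times, for which $\Delta|D|^{2/3}$ is at least $n^{3/2}$.

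On the other hand, a popular difference $d$ of $A$ produces differences $bd$ of $S$, through the inclusion
\begin{equation}\label{KK}
bA_d+A\subset S_{bd}\qquad(b\in A).
\end{equation}
As $b$ varies, the sets on the left are projections of the single grid $A_d\times A$ in $n$ different directions, so on average they are large. This gives many solutions of $s'-s=bd$ with $s,s'\in S$, $b\in A$ and $d\in D$. The incidence bound allows so many only if $\Delta|D|^{2/3}$ is at most $n^{4/3}$, which is a contradiction.

The inclusion \eqref{KK} is a dilated form of an observation of Katz and Koester \cite{KK}. The idea of combining such an inclusion with incidence bounds to pass the exponent $3/2$ comes from the work of Schoen and Shkredov \cite{SS} on convex sets. They show that sets like $A_d+A$ are large on average over $d$, which requires a bound on the third energy $\sum_d|A_d|^3$. The simplification here comes from fixing $d$ and averaging over $b$ instead, which requires no information about $A$.

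\section{Proof of main theorem}

\subsection{Two incidence counts}

Both estimates in the next lemma are standard consequences of the Szemer\'edi--Trotter Theorem.

\begin{lemma}\label{lem:two}
Let $B,X,Y\subset\mathbb R$ be non-empty, with $0\notin B$ and $|B|\le|Y|$. Then
\begin{align}
\sum_{b\in B}|bX+Y|&\gg|B|^{3/2}|X|^{1/2}|Y|^{1/2},\label{proj}\\
\sum_{b\in B}\sum_{x\in X}|Y_{bx}|&\ll|B|^{2/3}|X|^{2/3}|Y|^{4/3}.\label{count}
\end{align}
\end{lemma}

\begin{proof}
Let $N$ be the sum in \eqref{proj}. Consider the $N$ distinct lines $bx+y=z$, where $b\in B$ and $z\in bX+Y$. Each point of $X\times Y$ lies on $|B|$ of them, so Lemma \ref{lem:ST} gives
$$|B||X||Y|\ll(|X||Y|N)^{2/3}+N.$$
If the first term on the right is the larger, this is \eqref{proj}. If not, then $N\gg|B||X||Y|$, which implies \eqref{proj} because $|B|\le|X||Y|$.

The sum in \eqref{count} is the number of incidences between $X\times Y$ and the $|B||Y|$ distinct lines $y=bx+v$, where $b\in B$ and $v\in Y$. By Lemma \ref{lem:ST} it is
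$$\ll(|B||X||Y|^2)^{2/3}+|B||Y|,$$
and the second term is at most the first because $|B|\le|Y|$.
\end{proof}

\subsection{Finding popular differences}

We now prove Theorem \ref{thm:main}. Deleting $0$ from $A$ affects only the implied constant, so assume that $0\notin A$. Write $n=|A|$ and $S=AA+A$, and note that $|S|\ge n$.

For each $b\in A$ we have $bA+A\subset S$. Summing \eqref{CS} over $b$ therefore gives
$$\frac{n^5}{|S|}\le\sum_d|A_d|\sum_{b\in A}|A_{bd}|.$$
The non-zero values of $|A_d|$ fall into at most $\log(2n)$ dyadic ranges. Hence there are a number $\Delta\ge1$ and a non-empty set $D=\{d:\Delta\le|A_d|<2\Delta\}$ such that
\begin{equation}\label{lower}
\frac{n^5}{|S|\log(2n)}\le2\Delta\sum_{b\in A}\sum_{d\in D}|A_{bd}|\ll n^2\Delta|D|^{2/3}.
\end{equation}
The last step is \eqref{count} with $(B,X,Y)=(A,D,A)$.

\subsection{Bounding popular differences and concluding the proof}

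Let $d\in D$ and $b\in A$. If $a\in A_d$ and $c\in A$, then both $ba+c$ and
$$(ba+c)+bd=b(a+d)+c$$
belong to $S$. This proves \eqref{KK}. Consequently
$$|D|\,n^2\Delta^{1/2}\ll\sum_{d\in D}\sum_{b\in A}|bA_d+A|\le\sum_{d\in D}\sum_{b\in A}|S_{bd}|\ll n^{2/3}|D|^{2/3}|S|^{4/3}.$$
Here the first inequality is \eqref{proj} with $(B,X,Y)=(A,A_d,A)$, applied for each $d\in D$, and the last is \eqref{count} with $(B,X,Y)=(A,D,S)$. Rearranging and squaring, we get
\begin{equation}\label{upper}
\Delta|D|^{2/3}\ll(|S|/n)^{8/3}.
\end{equation}
Substituting \eqref{upper} into \eqref{lower} yields $|S|^{11/3}\gg n^{17/3}/\log(2n)$, that is,
$$|AA+A|\gg\frac{n^{17/11}}{\log^{3/11}(2n)}.$$
Theorem \ref{thm:main} is proved.\qed

\subsection{A lower bound for the size of $AB+C$}

The proof did not use the fact that the three variables range over the same set.

\begin{theorem}\label{thm:general}
Let $A,B,C\subset\mathbb R$ be non-empty, with $0\notin B$ and $|B|\le|C|$. Then
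$$|AB+C|\gg\frac{|A|^{6/11}|B|^{6/11}|C|^{5/11}}{\log^{3/11}(2|A|)}.$$
\end{theorem}

\begin{proof}
Put $S=AB+C$, so that $|S|\ge|C|\ge|B|$. Sum \eqref{CS}, with $X=A$ and $Y=C$, over $b\in B$. Dyadic pigeonholing and \eqref{count} give, as before, a non-empty set $D=\{d:\Delta\le|A_d|<2\Delta\}$ with
$$\frac{|A|^2|B||C|^2}{|S|\log(2|A|)}\le2\Delta\sum_{b\in B}\sum_{d\in D}|C_{bd}|\ll|B|^{2/3}|C|^{4/3}\Delta|D|^{2/3}.$$
Since $bA_d+C\subset S_{bd}$ for all $b\in B$, the bounds \eqref{proj} and \eqref{count} also give
$$|D||B|^{3/2}\Delta^{1/2}|C|^{1/2}\ll\sum_{d\in D}\sum_{b\in B}|S_{bd}|\ll|B|^{2/3}|D|^{2/3}|S|^{4/3}.$$
The second display says that $\Delta|D|^{2/3}\ll|S|^{8/3}|B|^{-5/3}|C|^{-1}$. Inserting this into the first, we obtain $|S|^{11/3}\gg|A|^2|B|^2|C|^{5/3}/\log(2|A|)$, as required.
\end{proof}

Taking $C=A$ and $|B|=|A|$ recovers the extension of Theorem \ref{thm:old} to $AB+A$ given in \cite{RRSS}.

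\section{Remarks on signs and sharpness}

The proof in \cite{RRSS} adds vectors in the positive quadrant. For a general real set $A$, it shows that at least one of $AA+A$ and $AA-A$ is large. Signs play no part in the argument above. Theorem \ref{thm:general}, with $B=A\setminus\{0\}$ and $C=\lambda A$, gives the bound of Theorem \ref{thm:main} for $AA+\lambda A$, uniformly in $\lambda\ne0$.

Apart from the logarithm, Theorem \ref{thm:general} improves the classical estimate $(|A||B||C|)^{1/2}$ by the factor $(|A||B|/|C|)^{1/22}$. No gain is possible when $|C|=|A||B|$: for $A=\{1,\dots,p\}$, $B=\{1,\dots,q\}$ and $C=\{1,\dots,pq\}$ we have $|AB+C|\le2pq$.

\begin{thebibliography}{99}

\bibitem{balog} A. Balog, \emph{A note on sum-product estimates}, Publ. Math. Debrecen 79 (2011), 283--289.

\bibitem{elekes} G. Elekes, \emph{On the number of sums and products}, Acta Arith. 81 (1997), 365--367.

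\bibitem{KK} N. H. Katz and P. Koester, \emph{On additive doubling and energy}, SIAM J. Discrete Math. 24 (2010), 1684--1693.

\bibitem{KS} S. V. Konyagin and I. D. Shkredov, \emph{On sum sets of sets having small product set}, Proc. Steklov Inst. Math. 290 (2015), 288--299.

\bibitem{RRSS} O. Roche-Newton, I. Z. Ruzsa, C.-Y. Shen and I. D. Shkredov, \emph{On the size of the set $AA+A$}, J. Lond. Math. Soc. (2) 99 (2019), 477--494.

\bibitem{RSW} O. Roche-Newton, C. Schildkraut and A. Warren, \emph{More sum-product type counterexamples: products with shifts and $AA+A$}, arXiv:2606.24583.

\bibitem{RW} O. Roche-Newton and A. Warren, \emph{New expander bounds from affine group energy}, arXiv:1905.03701.

\bibitem{RuSh} M. Rudnev and I. D. Shkredov, \emph{On growth rate in $SL_2(\mathbb F_p)$, the affine group and sum-product type implications}, arXiv:1812.01671.

\bibitem{SS} T. Schoen and I. D. Shkredov, \emph{On sumsets of convex sets}, Combin. Probab. Comput. 20 (2011), 793--798.

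\bibitem{shkredov} I. D. Shkredov, \emph{Some remarks on the asymmetric sum-product phenomenon}, arXiv:1705.09703.

\bibitem{SoTa} J. Solymosi and G. Tardos, \emph{On the number of $k$-rich transformations}, Proc. 23rd Annual Symposium on Computational Geometry (2007), 227--231.

\bibitem{SW} S. Stevens and A. Warren, \emph{On sum sets and convex functions}, Electron. J. Combin. 29 (2022), Paper No. 2.18.

\bibitem{ST} E. Szemer\'edi and W. T. Trotter, \emph{Extremal problems in discrete geometry}, Combinatorica 3 (1983), 381--392.

\bibitem{zhi} Y. Zhi, \emph{Expansion estimates via double-popular-sum methods and weighted collisions}, arXiv:2612.25515.

\end{thebibliography}

\end{document}
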